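\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title[Asymptotic Expansions up to the Satisfiability Threshold]
{On a Question of Scott and Sorkin: Tangles and Asymptotic Expansions
up to the Satisfiability Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scott and Sorkin described the rare unsatisfiable random $k$-SAT formulas
at densities below the pure literal threshold, and asked what happens
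between that threshold and the satisfiability threshold.

We prove that their description holds throughout this range, for every
$k\ge3$. The probability of unsatisfiability has an asymptotic expansion
in $1/n$ to all orders, whose coefficients are polynomials in the density,
and a typical unsatisfiable formula has exactly one minimal unsatisfiable
subformula, of bounded size. For instance, a random $3$-SAT formula of any
fixed density $\alpha>0$ below the satisfiability threshold is unsatisfiable
with probability asymptotic to $(3\alpha/4)^8n^{-9}$. The results hold to
within $n^{1/2+\epsilon}$ clauses of the transition, and also apply to
not-all-equal satisfiability and to graph and hypergraph colouring.

We adapt the tangles and certificates that Friedman and Kohler use to expand
traces of random covering graphs. The main new estimate says that below the
threshold, outside an event of probability $\exp(-n^\gamma)$, every
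obstruction to satisfiability is small.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this article is to determine how often, and for what reason,
a random formula is unsatisfiable when its density is below the
satisfiability threshold.

Fix $k\ge3$, and consider a random $k$-SAT formula with $n$ variables and
about $\alpha n$ clauses. Friedgut \cite{friedgut} proved that
satisfiability has a sharp threshold. Its convergence to a constant
$\alpha_k$ was proved for large $k$ by Ding, Sly and Sun \cite{dss}, and
recently for all $k$ by Carenini \cite{carenini2}. See
\cite{openai,gamarnik} for another proof, \cite{panchenko} for a variational
formula for $\alpha_k$, and \cite{zakharov} for related models. Above the
threshold, all minimal unsatisfiable subformulas of a typical formula have
size proportional to $n$ \cite{cs}.

Scott and Sorkin \cite{ss} found the opposite behaviour at low densities.
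There an unsatisfiable formula typically has a single minimal unsatisfiable
subformula, of bounded size, and the probability of unsatisfiability has an
expansion in powers of $1/n$. Their proof works below the threshold of the
pure literal rule, since that rule then removes nearly the whole formula.
They proved the same for colouring below the threshold for the appearance of
a core. They left open what happens between the pure literal threshold and
the satisfiability threshold. This is most of the satisfiable phase. For
$k=3$ the former is about $1.64$ \cite{molloy} and the latter is at least
$3.52$ \cite{kkl}. As $k\to\infty$ the former tends to zero, whereas
$\alpha_k\sim 2^k\log2$ \cite{ap}. We know of no earlier result that
gives even the order of magnitude of the probability of unsatisfiability
throughout this range.

Roughly stated, our main result is that for all $\alpha<\alpha_k$ and all $r$,
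$$
\Prob[\text{the formula is unsatisfiable}]
=c_1(\alpha)/n+\cdots+c_{r-1}(\alpha)/n^{r-1}+O(1/n^r),
$$
where the $c_i$ are polynomials determined by finitely many small formulas.
In particular, nothing happens to this probability, at any order in $1/n$,
at any of the phase transitions that precede $\alpha_k$. The difficulty is
to show that large obstructions are less likely than every power of $1/n$,
at densities where no efficient method of finding a solution is known. A
bound on the variance of the time at which the formula becomes unsatisfiable
cannot do this. That variance is at least of order $n$ \cite{wilson}, so
Chebyshev's inequality gives at best $O(1/n)$, while for $k=3$ the first
nonzero term above has order $n^{-9}$.

Our plan comes from the work of Friedman and Kohler \cite{fk} on random
covering graphs, which builds on \cite{friedman}. They set aside the rare
small subgraphs, called \emph{tangles}, that spoil a global estimate. They
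prove the estimate for a modified quantity by covering an upper set with
\emph{certificates}, and they recover the contribution of the tangles from a
truncated M\"obius inversion. We take the same three steps. Our tangles are
the minimal unsatisfiable formulas, and our modified quantity is the first
time at which a large tangle appears. Our upper sets live on a ground set
that grows with $n$, so the finiteness of the set of certificates, which
suffices in \cite{fk}, is of no use. We replace it by the weighted bound of
Park and Pham \cite{pp}.

Three further ingredients are borrowed. The replacement of conditions on
single variables by random constraints (Lemma~\ref{le_replace}) is due to
Friedgut \cite{friedgut}; see also \cite{af,am,carenini1}. Concentration of
a capped hitting time is the approach to the satisfiability conjecture taken
in \cite{openai}. The facts we need on small subformulas
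(Lemmas~\ref{le_order} and~\ref{le_count}) are essentially in \cite{ss}. The
new step is Theorem~\ref{th_dichotomy}. It rests on the observation that a
change to a solution can be pushed out through a tree in many disjoint ways,
and that a certificate for the failure of all of them must be large.

The article is arranged as follows. Section~\ref{se_defs} gives the
definitions, Section~\ref{se_main} states the main theorems, and
Section~\ref{se_quoted} records the results that we quote. In
Section~\ref{se_closed} we describe our approach to large tangles and state
two theorems on closed sets of variables. These are proved in
Sections~\ref{se_finite} and~\ref{se_cert}, and applied in
Section~\ref{se_free}. Section~\ref{se_indicator} treats the indicator
function of small tangles, and Section~\ref{se_finish} completes the proofs.

\section{The Main Definitions}\label{se_defs}

\subsection{Basic Notation}

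We write $[n]=\{1,\ldots,n\}$ and $(n)_v=n(n-1)\cdots(n-v+1)$, and $\#A$ is
the cardinality of $A$. Constants may depend on the template defined below
and on fixed parameters such as $\epsilon$ and $r$. We always assume that
$n$ is sufficiently large in terms of these.

\subsection{Templates and Formulas}

\begin{definition}
Let $k,q\ge2$ be integers with $(k-1)(q-1)\ge2$. A \emph{template} is a
set $\cR$ of nonempty subsets of $[q]^k$, invariant under permutations of
the $k$ coordinates, such that
\begin{enumerate}
\item[(T1)] two distinct tuples in the same member of $\cR$ differ in
every coordinate;
\item[(T2)] each constant tuple $(c,\ldots,c)$ lies in some member of $\cR$.
\end{enumerate}
\end{definition}

The members of $\cR$ are the possible sets of \emph{forbidden} tuples. We
obtain $k$-SAT ($k\ge3$) when $q=2$ and $\cR$ consists of the singletons,
and not-all-equal $k$-SAT when it consists of the antipodal pairs. We obtain
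$q$-colouring of $k$-uniform hypergraphs when the only member of $\cR$ is
the set of constant tuples. The last example includes graph colouring with
$q\ge3$ colours. From now on we fix a template.

The elements of $[n]$ are called \emph{variables}. A \emph{constraint} $C$
consists of a set $V(C)$ of $k$ variables and a set of forbidden assignments
$V(C)\to[q]$ which, once $V(C)$ is ordered, is a member of $\cR$. There are
$N=(\#\cR)\binom nk$ constraints. A \emph{formula} $F$ is a set of
constraints, and $V(F)$ is the set of variables that occur in it. A
\emph{solution} of $F$ is an assignment $[n]\to[q]$ that is forbidden by
none of its constraints, and $F$ is \emph{satisfiable} if it has a solution.
The \emph{order} of $F$, called the excess in \cite{ss}, is
$$
\ord(F)=(k-1)\,\#F-\#V(F).
$$
Two formulas are \emph{isomorphic} if they differ by a renaming of variables,
and $\Aut(F)$ is the group of permutations of $V(F)$ that preserve $F$.

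\subsection{Random Formulas}

The random formula $F(n,\alpha)$ contains each constraint independently with
probability $\alpha n/N$. We also use a sequence $C_1,C_2,\ldots$ of
independent uniform constraints, and put $F_t=\{C_1,\ldots,C_t\}$. Let
$$
T_0=\min\{t: F_t\text{ is unsatisfiable}\},\qquad \tau_n=\EE[T_0].
$$

Let $Y$ be a set of at least $2k$ variables, and let $c\in[q]$. By (T2), a
uniform constraint $C$ satisfies
\begin{equation}\label{eq_constant}
\Prob[V(C)\subset Y\text{ and $C$ forbids the constant $c$}]
\ge\frac1{\#\cR}\Bigl(\frac{\#Y}{2n}\Bigr)^k .
\end{equation}
Every assignment is constant on some $n/q$ variables, and so
$\Prob[T_0>t]\le q^n\exp(-t(2q)^{-k}/\#\cR)$. Hence we may fix an integer
$a$, depending only on the template, with
\begin{equation}\label{eq_cap}
\tau_n\le\EE[\min(T_0,an)]+1 .
\end{equation}

\begin{definition}
For $0<\epsilon<1/2$, a density $\alpha=\alpha(n)$ is
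\emph{$\epsilon$-subcritical} if
$$
0\le\alpha n\le\tau_n-n^{1/2+\epsilon}.
$$
\end{definition}

Such an $\alpha$ is at most $a$. If $F(n,\alpha')$ is satisfiable with
probability tending to one, then $\tau_n\ge(\alpha'-o(1))n$, and so every
fixed $\alpha<\alpha'$ is $\epsilon$-subcritical. For $k$-SAT this covers
every $\alpha<\alpha_k$. Our proofs do not use the existence of a limiting
threshold.

\subsection{Tangles and Free Sets}

A \emph{tangle} is an unsatisfiable formula all of whose proper subsets are
satisfiable. A formula $F$ is \emph{pruned} if every variable of $V(F)$
lies in at least $q$ of its constraints.

For $W\subset[n]$, let $F^W=\{C\in F: V(C)\not\subset W\}$. We call $W$
\emph{free in $F$} if every assignment $W\to[q]$ extends to a solution of
$F^W$. Note that
\begin{equation}\label{eq_free}
\text{if $W$ is free in $F$, then $V(H)\subset W$ for every tangle
$H\subset F$.}
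\end{equation}
Indeed, otherwise $H\setminus H^W$ is a proper subset of $H$. It is then
satisfied by some assignment of $W$, and this extends to a solution of $H$.

\section{The Main Theorems}\label{se_main}

Let $j_0$ be the smallest order of a tangle. We will see that $j_0\ge1$, and
that each order is attained by only finitely many isomorphism classes $[H]$
of tangles.

\begin{theorem}\label{th_expansion}
For every template there are polynomials $c_{j_0},c_{j_0+1},\ldots$ with
rational coefficients such that the following holds. For every
$0<\epsilon<1/2$ and every integer $r\ge1$, uniformly over
$\epsilon$-subcritical $\alpha$,
$$
\Prob[F(n,\alpha)\text{ is unsatisfiable}]
=\sum_{j_0\le i<r}c_i(\alpha)\,n^{-i}+O(n^{-r}).
$$
The leading coefficient is
\begin{equation}\label{eq_leading}
c_{j_0}(\alpha)=\sum_{[H]}\frac{(k!\,\alpha/\#\cR)^{\#H}}{\#\Aut(H)},
\end{equation}
where the sum is over the classes of tangles of order $j_0$.
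\end{theorem}

\begin{theorem}\label{th_structure}
Fix $0<\epsilon<1/2$ and $\alpha_0>0$, and let $j$ be the order of some
tangle. Let $\alpha\ge\alpha_0$ be $\epsilon$-subcritical, and condition
$F(n,\alpha)$ on being unsatisfiable and having no tangle of order less than
$j$. Then with probability $1-O(1/n)$ it contains exactly one tangle, and
this tangle has order $j$.
\end{theorem}

For $j=j_0$ the only conditioning is on unsatisfiability. These two theorems
extend the expansion and structure theorems of \cite{ss} to the whole
satisfiable phase. In the two classical cases the leading term is explicit.

\begin{corollary}\label{co_explicit}
\begin{enumerate}
\item For $k$-SAT with $k\ge3$ and any fixed $0<\alpha<\alpha_k$,
$$
\Prob[F(n,\alpha)\text{ is unsatisfiable}]
=\bigl(1+O(1/n)\bigr)\Bigl(\frac{k!\,\alpha}{2^k}\Bigr)^{2^k}
n^{-(k-2)2^k-1}.
$$
\item Let $q\ge3$ and $0<\lambda<\lambda'$, and suppose that the random
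graph $G(n,\lambda'/n)$ is $q$-colourable with probability tending to one.
Then
$$
\Prob[G(n,\lambda/n)\text{ is not $q$-colourable}]
=\bigl(1+O(1/n)\bigr)\frac{\lambda^{q(q+1)/2}}{(q+1)!}\,
n^{-(q+1)(q-2)/2}.
$$
\end{enumerate}
\end{corollary}

All of this follows from the next theorem, whose proof occupies most of the
article.

\begin{theorem}\label{th_free}
For every template and every $0<\epsilon<1/2$ there is a $\gamma>0$ with the
following property. If $n$ is sufficiently large and $\alpha$ is
$\epsilon$-subcritical, then with probability at least $1-\exp(-n^\gamma)$,
every set of at most $n^\gamma$ variables is contained in a set of at most
$n^\epsilon$ variables that is free in $F(n,\alpha)$. On this event every
tangle of $F(n,\alpha)$ has at most $n^\epsilon$ variables.
\end{theorem}

Below the pure literal threshold, tangles of linear size have probability
$\exp(-\Omega(n))$ \cite{ss}. We do not obtain that rate up to $\alpha_k$,
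and the results above do not need it. We also make no claim about
algorithms that find solutions.

\section{Theorems From the Literature}\label{se_quoted}

A family $\cU$ of subsets of a finite set $\Omega$ is an \emph{upper set} if
it is closed under taking supersets. A \emph{set of certificates} for $\cU$
is a family $\cG$ of subsets of $\Omega$ such that each member of $\cU$
contains a member of $\cG$. Unlike in \cite{fk}, a certificate need not
itself belong to $\cU$. The following form of the Kahn--Kalai conjecture is
immediate from \cite[Theorem~1.1]{pp}.

\begin{theorem}[Park and Pham]\label{th_pp}
There is an absolute constant $K$ with the following property. Let
$\#\Omega\ge2$, and let $\cU$ be a nonempty upper set. Suppose that the
random set containing each element of $\Omega$ independently with
probability $p>0$ lies in $\cU$ with probability at most $1/2$. Then $\cU$
has a set of certificates $\cG$ with
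$$
\sum_{G\in\cG}\Bigl(\frac{p}{K\log\#\Omega}\Bigr)^{\#G}\le\frac12 .
$$
\end{theorem}

The next result, from \cite{al}, is needed only for the explicit term in
Corollary~\ref{co_explicit}(1).

\begin{theorem}[Tarsi; Aharoni and Linial]\label{th_al}
A minimal unsatisfiable formula in conjunctive normal form with $v$
variables has at least $v+1$ clauses. Suppose that it has exactly $v+1$
clauses, and that adding a new literal to any clause makes it satisfiable.
Then it is the formula of a binary decision tree whose internal nodes carry
distinct variables: it has one clause for each leaf, forbidding the partial
assignment that leads to this leaf.
\end{theorem}

We also use Azuma's inequality and Chernoff's bounds, including the bound
$\Prob[X\ge x]\le2^{-x}$ for a binomial $X$ and $x\ge6\,\EE[X]$.

\section{Closed Sets and Theorem~\ref{th_free}}\label{se_closed}

\subsection{Motivation for a Modified Hitting Time}

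The lower tail of $T_0$ is only polynomially small, because a small tangle
can appear early. Deleting one constraint of such a tangle may increase
$T_0$ by an amount proportional to $n$. We therefore work with the first
time at which a \emph{large} tangle appears. We will show that, outside an
event of very small probability, deleting one constraint changes this time
by at most about $n^{\epsilon/2}$. To do so we enclose the deleted constraint
and all the small tangles in a set of variables whose neighbourhood is a
forest.

\subsection{Parameters and the Definition of Closed Sets}

Fix $0<\epsilon<1/2$. Define the constants
$$
K_0=e^2ak^k,\qquad \Lambda=\max(12k^2a,K_0^{2k}),\qquad
\theta=\frac{\epsilon}{4k+12},\qquad
\gamma=\frac{\theta\log2}{16\log\Lambda},
$$
and the following functions of $n$:
\begin{gather*}
s=\lceil n^{2\gamma}\rceil,\qquad w=n^{3\gamma},\qquad
d=\Bigl\lfloor\frac{\theta\log n}{4\log\Lambda}\Bigr\rfloor,\\
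J=2^{d-1},\qquad D=\lceil n^\theta\rceil,\qquad b=D^{2k+6}.
\end{gather*}
Here $d$ will be the depth of the forest, $D$ a bound on its size, $J$ the
number of disjoint ways of pushing a change through it, and $b$ a delay. We
will use the relations
\begin{equation}\label{eq_params}
\gamma\le\theta/16,\qquad \theta<1/(8k),\qquad \Lambda^d\le n^{\theta/4},
\qquad J\ge n^{4\gamma}/4,\qquad b\sim n^{\epsilon/2}.
\end{equation}
A tangle is \emph{small} if it has at most $w$ variables, and \emph{large}
otherwise.

Given a formula $F$ and $W\subset[n]$, put $V_0=W$. For $i\ge1$, let $E_i$
be the set of constraints of $F^W\setminus(E_1\cup\cdots\cup E_{i-1})$ that
meet $V_{i-1}$, and let
$$
V_i=V(E_i)\setminus(V_0\cup\cdots\cup V_{i-1}).
$$
Thus $V_i$ is the set of variables at distance $i$ from $W$, and
$\#V_i\le(k-1)\#E_i$.

\begin{definition}
The set $W$ is \emph{closed in $F$} if $\#W\le w$,
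$\#(V_0\cup\cdots\cup V_{d+1})\le D$, and
\begin{equation}\label{eq_forest}
\#V_i=(k-1)\,\#E_i\qquad\text{for }1\le i\le d+1.
\end{equation}
\end{definition}

The equality for a given $i$ says that each constraint of $E_i$ has exactly
one variable in $V_{i-1}$, its \emph{parent}, and that its other $k-1$
variables, its \emph{children}, lie in $V_i$ and in no other constraint of
$E_i$.

\subsection{Statement of Two Theorems on Closed Sets}

\begin{theorem}\label{th_closure}
With probability at least $1-3e^{-s}$, both of the following hold.
\begin{enumerate}
\item The union of the small tangles of $F_{an}$ has at most $s$ variables.
\item For each $u\le an$, every set of at most $2s$ variables is contained
in a set that is closed in $F_u$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th_dichotomy}
With probability at least $1-e^{-s}$, the following holds for every
$u\le an$ and every $W$ that is closed in $F_u$: if $F_{u+b}^W$ is
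satisfiable, then $W$ is free in $F_u$.
\end{theorem}

In other words, if \emph{some} assignment of $W$ can still be extended $b$
steps from now, then \emph{every} assignment of $W$ can be extended now.
Neither theorem assumes that the density is subcritical.

\section{Finiteness of Tangles and the Proof of Theorem~\ref{th_closure}}
\label{se_finite}

\subsection{The Order of Pruned Formulas}

\begin{lemma}\label{le_order}
Every union of tangles is pruned. If $H\subset H'$ and $H'$ is pruned, then
$$
\ord(H')-\ord(H)\ge(\#H'-\#H)/q .
$$
In particular, a pruned formula of order $j$ has at most $qj$ constraints and
at most $kj$ variables, so there are finitely many of them up to isomorphism.
\end{lemma}

\begin{proof}
Suppose that a variable $x$ of a tangle lies in fewer than $q$ of its
constraints. By minimality we can satisfy the constraints that avoid $x$.
Once all other variables are assigned, (T1) shows that each constraint
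containing $x$ excludes at most one value of $x$. Some value remains, which
is a contradiction. So tangles are pruned, and hence so are their unions.

Let $h=\#H'-\#H$. Each variable of $V(H')\setminus V(H)$ lies in at least
$q$ constraints of $H'\setminus H$, so there are at most $kh/q$ such
variables. Therefore
$$
\ord(H')-\ord(H)\ge(k-1)h-\frac{kh}q=\frac{(k-1)(q-1)-1}{q}\,h\ge\frac hq .
$$
The last assertion is the case $H=\emptyset$.
\end{proof}

\subsection{Counting Subformulas}

\begin{lemma}\label{le_count}
Let $F$ be either $F_t$ with $t\le an$, or $F(n,\alpha)$ with $\alpha\le a$.
\begin{enumerate}
\item The expected number of subformulas of $F$ with $h\ge1$ constraints and
order $j$ is at most $K_0^h(h/n)^j$.
\item Let $K_1=q(2K_0)^q$. For all integers $r\ge1$, the probability that
$F$ contains a pruned formula with at most $\sqrt n$ constraints and order at
least $r$ is at most $2(K_1r/n)^r$.
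\end{enumerate}
\end{lemma}

\begin{proof}
A given set of $h$ constraints lies in $F$ with probability at most
$(an/N)^h$. A formula as in (1) has $v=(k-1)h-j\le kh$ variables, and a
given set of $v$ variables supports at most $N(kh/n)^k$ constraints. So the
expectation is at most
$$
\frac{n^v}{v!}\Bigl(\frac{eN(kh/n)^k}{h}\Bigr)^h\Bigl(\frac{an}N\Bigr)^h
=\frac{h^v}{v!}\,(eak^k)^h\Bigl(\frac hn\Bigr)^j ,
$$
and $h^v/v!\le e^h$. This proves (1).

By Lemma~\ref{le_order} and (1), the expected number of pruned subformulas
of order $j\ge1$ is at most $\sum_{h\le qj}K_0^h(qj/n)^j\le(K_1j/n)^j$. For
(2) we sum this over $r\le j\le k\sqrt n$. In that range each term is at
most half of the preceding one.
\end{proof}

\subsection{Proof of Theorem~\ref{th_closure}}

We exclude three events, each of probability at most $e^{-s}$.

First, suppose that the small tangles of $F_{an}$ cover more than $s$
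variables. Taking their union one tangle at a time, we find a pruned
subformula whose number of variables is between $s$ and $s+w$. It has order
at least $s/k$, and at most $(\#\cR)(s+w)^k\le\sqrt n$ constraints. By
Lemma~\ref{le_count}(2), this has probability at most $e^{-s}$. This gives
part (1).

Second, we bound the balls of $F_{an}$. Fix a variable $x$, and expose the
layers $V_i$ of $W=\{x\}$ in turn. Let $i\le d+1$, and suppose that
$\#V_l\le s\Lambda^l$ for $l<i$. The constraints $C_t$ not yet exposed are
independent and uniform among those avoiding $V_0\cup\cdots\cup V_{i-2}$, a
set of fewer than $n/2$ variables. The number of them that meet $V_{i-1}$ is
thus dominated by a binomial of mean $2kas\Lambda^{i-1}$. Except with
probability $e^{-2s}$ it is at most $12kas\Lambda^{i-1}$, and then
$\#V_i\le s\Lambda^i$. So, except with probability
$n(d+1)e^{-2s}\le e^{-s}$, every ball of radius $d+1$ in $F_{an}$ has at most
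$s\Lambda^{d+2}$ variables. We have $ws\Lambda^{d+2}\le D$ by
\eqref{eq_params}. Hence, for $u\le an$, every set of at most $w$ variables
that satisfies \eqref{eq_forest} in $F_u$ is closed in $F_u$.

Third, we exclude the event that $F_{an}$ has a subformula with at most
$h_0=4sk(d+1)$ constraints and order at least $2s$. Since $h_0\le\sqrt n$,
Lemma~\ref{le_count}(1) bounds its probability by
$$
4K_0^{h_0}n^{-s}\le4\bigl(\Lambda^{2d+2}/n\bigr)^s\le e^{-s}.
$$

Now fix $u\le an$ and start from a set $W$ of at most $2s$ variables. Suppose
that \eqref{eq_forest} fails in $F_u$, and let $i$ be the first index at
which it does. Then either some $C\in E_i$ has at least two variables in
$V_{i-1}$, or there is no such constraint and two constraints $C,C'\in E_i$
share a variable of $V_i$. Let $P$ consist of $C$, or of $C$ and $C'$,
together with the constraints on the paths of the forest that lead from their
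variables in $V_{i-1}$ back to $W$. Then
$$
P\subset F_u^W,\qquad \#P\le k(d+1),\qquad
\#\bigl(V(P)\setminus W\bigr)\le(k-1)\#P-1 .
$$
Replace $W$ by $W\cup V(P)$ and repeat.

The successive formulas $P$ are disjoint. If there were $4s$ steps, their
union $H$ would have at most $h_0$ constraints and at most
$2s+(k-1)\#H-4s$ variables. It would then have order at least $2s$, which
we have excluded. So the process stops earlier, at a set that satisfies
\eqref{eq_forest} and has at most $2s+kh_0\le w$ variables. This set is
closed, which gives part (2).\qed

\section{Certificates and the Proof of Theorem~\ref{th_dichotomy}}
\label{se_cert}

We first prove two lemmas about an arbitrary set of assignments, and then a
lemma about forests.

\subsection{Bans and Safe Sets}

Let $O\subset[n]$ with $\#O\ge n/2$, and let $S\subset[q]^O$. A \emph{ban}
is a pair $(y,c)\in O\times[q]$. For a set $B$ of bans, put
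$$
S[B]=\{\sigma\in S:\sigma(y)\ne c\text{ for all }(y,c)\in B\}.
$$
We write $V(B)$ for the set of variables of $B$, and $B|_Y$ for the set of
its bans on variables of $Y$. We call $B$ \emph{simple} if it has at most
one ban on each variable.

Let $X$ be the set obtained by drawing a Poisson number, of mean $D^2$, of
independent uniform bans. It contains each ban independently with probability
\begin{equation}\label{eq_p}
p=1-\exp\bigl(-D^2/(q\,\#O)\bigr)\ge D^2/(2qn).
\end{equation}

\begin{definition}
A set $B$ of bans is \emph{safe} for $S$ if
$\Prob\bigl[S[B\cup X]=\emptyset\bigr]\le1/2$.
\end{definition}

Subsets of safe sets are safe. We say that a list of bans and constraints
\emph{kills} a set $S'\subset[q]^O$ if no element of $S'$ obeys all of them.
Here constraints $C$ with $V(C)\not\subset O$ are ignored.

\begin{lemma}\label{le_replace}
If $B$ is not safe, then $b$ independent uniform constraints kill $S[B]$
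with probability at least $1-(q+1)^{-D}e^{-D}$.
\end{lemma}

\begin{proof}
Put $L=8D^2$, $\eta=1/(8L)$ and $M=(\#\cR)4^k\eta^{-k-1}$. We claim that for
every $S'\subset[q]^O$,
\begin{equation}\label{eq_replace}
\Prob[\text{a uniform ban kills }S']
\le\Prob[M\text{ uniform constraints kill }S']+\eta .
\end{equation}
We may assume that $S'\neq\emptyset$ and that the left side exceeds $\eta$.
The ban $(y,c)$ kills $S'$ exactly when all elements of $S'$ give $y$ the
value $c$. For some $c$, therefore, at least $\eta n/2$ variables have the
value $c$ throughout $S'$. By \eqref{eq_constant}, one constraint kills $S'$
with probability at least $(\eta/4)^k/\#\cR$. So $M$ constraints fail to kill
it with probability at most $e^{-1/\eta}\le\eta$. This proves
\eqref{eq_replace}.

The Poisson number defining $X$ exceeds $L$ with probability at most $1/8$.
Since $B$ is not safe, $L$ uniform bans kill $S[B]$ with probability at least
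$3/8$. Replace these bans, one at a time, by groups of $M$ constraints. At
each step, condition on the rest of the list and apply \eqref{eq_replace} to
the elements of $S[B]$ that obey it. We find that $LM$ constraints kill
$S[B]$ with probability at least $3/8-L\eta=1/4$.

Since $LM=O(D^{2k+4})$, our $b$ constraints contain $\Omega(D^2)$ disjoint
lists of length $LM$. The probability that all of them fail is
$\exp(-\Omega(D^2))$.
\end{proof}

\subsection{Large Certificates}

\begin{definition}
A \emph{fan} on $Z\subset O$ is a sequence $B_0,B_1,\ldots,B_J$ of simple
sets of bans on variables of $Z$, such that
\begin{enumerate}
\item $B_0$ is safe;
\item $S[B_j]=\emptyset$ for $1\le j\le J$;
\item the sets $Z_j=V(B_j\mathbin{\triangle}B_0)$, $1\le j\le J$, are
pairwise disjoint.
\end{enumerate}
\end{definition}

The sets $Z$ that carry a fan form an upper set. The next lemma gives it
certificates that are all large.

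\begin{lemma}\label{le_cert}
Let $\rho=6D/n$. There is a family $\cY$ of subsets of $O$, depending only on
$O$ and $S$, such that $\#Y\ge J$ for all $Y\in\cY$,
$$
\sum_{Y\in\cY}\rho^{\#Y}\le1,
$$
and every set that carries a fan contains a member of $\cY$. Consequently, a
uniformly random subset of $O$ of any given size at most $D$ carries a fan
with probability at most $3^{-J}$.
\end{lemma}

\begin{proof}
We may assume that $\emptyset$ is safe, since otherwise there are no fans.
For each safe $B$, consider the upper set
$$
\cU_B=\{B'\subset O\times[q]:S[B\cup B']=\emptyset\}.
$$
It contains $O\times[q]$, and it contains $X$ with probability at most $1/2$.
By \eqref{eq_p} we have $(q+1)\rho\le p/(K\log(qn))$. So
Theorem~\ref{th_pp} provides a set of certificates $\cG_B$ for $\cU_B$ with
\begin{equation}\label{eq_weight}
\sum_{G\in\cG_B}\bigl((q+1)\rho\bigr)^{\#G}\le1/2 .
\end{equation}
In particular $\emptyset\notin\cG_B$.

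We build a rooted tree whose nodes are labelled by pairs $(Y,B)$, where $B$
is safe and simple and $V(B)\subset Y\subset O$. The root is labelled
$(\emptyset,\emptyset)$. A node with $\#Y\ge J$ has no successors. A node
with $\#Y<J$ has a successor $(Y\cup V(G),B')$ for each simple $G\in\cG_B$
with $V(G)\cap Y=\emptyset$, and each safe simple $B'$ obtained from $B$ by
adding bans (possibly none) on variables of $V(G)$.

Give the node $(Y,B)$ the weight $\rho^{\#Y}$. For each $G$ there are at most
$(q+1)^{\#G}$ choices of $B'$. By \eqref{eq_weight}, the successors of a node
have at most half its weight in total. So the nodes other than the root have
total weight at most $1$. Let $\cY$ consist of the sets $Y$ with $\#Y\ge J$
that occur in the tree.

Let $B_0,\ldots,B_J$ be a fan on $Z$. We descend from the root through nodes
of the form $(Y,B_0|_Y)$ with $Y\subset Z$. At such a node, suppose that
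$\#Y<J$, and write $B=B_0|_Y$. Since the $Z_j$ are disjoint, one of them
misses $Y$. For this $j$ we have $B_j|_Y=B$. Thus $B_j\setminus B$ lies in
$\cU_B$, and all of its variables lie in $Z\setminus Y$. It contains some
$G\in\cG_B$, which is simple and nonempty. Put $Y'=Y\cup V(G)$. The set
$B_0|_{Y'}$ is safe because $B_0$ is, so $(Y',B_0|_{Y'})$ is a successor of
our node. The descent therefore reaches a member of $\cY$ contained in $Z$.

Finally, a random set as in the statement contains a given $Y$ with
probability at most $(D/\#O)^{\#Y}\le(\rho/3)^{\#Y}$. Summing over $Y\in\cY$
gives at most $3^{-J}$.
\end{proof}

\subsection{Disjoint Repairs}

\begin{lemma}\label{le_repair}
Let $W$ be closed in $F$, let $\sigma$ be a solution of $F^W$, and let
$\xi\colon W\to[q]$ be arbitrary. Then there are assignments
$\sigma_1,\ldots,\sigma_J$ of $V_0\cup\cdots\cup V_d$ that extend $\xi$ and
satisfy $E_1\cup\cdots\cup E_d$, such that the sets
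$$
\{x\in V_d:\sigma_j(x)\ne\sigma(x)\},\qquad1\le j\le J,
$$
are pairwise disjoint.
\end{lemma}

\begin{proof}
A \emph{move} at $C\in E_1\cup\cdots\cup E_d$ is the choice of a child $y$ of
$C$ and of a new value for $y$, different from $\sigma(y)$. There are
$(k-1)(q-1)\ge2$ moves at $C$. Fix two of them and number them $1$ and $2$.

We index the assignments by the $J$ sequences $j=(j_1,\ldots,j_d)\in\{1,2\}^d$
with $j_d=1$. Put $\sigma_j=\xi$ on $W$, and proceed through the levels
$i=1,\ldots,d$. For each $C\in E_i$, the parent already has a value. Give the
children their values under $\sigma$. If $C$ is now violated, call $C$
\emph{triggered} and apply move $j_i$ at $C$. The result agrees with a
forbidden assignment at the parent and differs from it at a child, so by
(T1) it satisfies $C$.

If $C$ is triggered, then by (T1) the value of its parent is determined by
$C$ and $\sigma$. This value differs from the value under $\sigma$, since
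$\sigma$ satisfies $C$.

Now suppose that $x\in V_d$ is changed by both $\sigma_j$ and $\sigma_{j'}$.
The constraint of which $x$ is a child is then triggered for both. So its
parent is changed by both, and to the same value. Continuing towards $W$, we
see that this holds for every ancestor of $x$. Hence the same move was used
at each of the levels $1,\ldots,d-1$ along this path, and $j=j'$.
\end{proof}

\subsection{Conclusion of the Proof of Theorem~\ref{th_dichotomy}}

Fix $u\le an$ and a set $W$ of at most $w$ variables, and condition on $W$
being closed in $F_u$. Put
$$
I=V_0\cup\cdots\cup V_d,\qquad O=[n]\setminus I,\qquad
F^{\rm out}=\{C\in F_u:V(C)\subset O\}.
$$
Then $\#O\ge n/2$, and $F_u^W$ is the disjoint union of
$E_1,\ldots,E_{d+1}$ and $F^{\rm out}$. Let $S\subset[q]^O$ be the set of
assignments that satisfy $F^{\rm out}$. We claim that, except with
probability $3^{-J}+e^{-D}$,
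\begin{enumerate}
\item[(a)] $V_{d+1}$ carries no fan; and
\item[(b)] $C_{u+1},\ldots,C_{u+b}$ kill $S[B]$ for every simple set $B$ of
bans on $V_{d+1}$ that is not safe.
\end{enumerate}

For (a), note that the probability that $F_u$ equals a given formula depends
only on the number of constraints of that formula. Apply a permutation of $O$
to the constraints of $E_{d+1}$, and leave all other constraints alone. This
invertible operation preserves the number of constraints, the closedness of
$W$, and both $I$ and $F^{\rm out}$. It replaces $V_{d+1}$ by its image.
Hence, given $I$, $F^{\rm out}$ and $\#V_{d+1}$, the set $V_{d+1}$ is a
uniformly random subset of $O$ of that size. So Lemma~\ref{le_cert} applies.

For (b), the constraints $C_{u+1},\ldots,C_{u+b}$ are independent of $F_u$,
and there are at most $(q+1)^D$ simple sets of bans on $V_{d+1}$. So
Lemma~\ref{le_replace} applies, and the claim follows.

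Assume (a) and (b), and let $\sigma$ be a solution of $F_{u+b}^W$. We define
a set $B_0$ with at most one ban for each $C\in E_{d+1}$. Let $x$ be the
parent of $C$. By (T1), at most one forbidden assignment $\phi$ of $C$ has
$\phi(x)=\sigma(x)$. If there is one, choose a child $y$ with
$\sigma(y)\ne\phi(y)$ and put $(y,\phi(y))$ in $B_0$. Then $B_0$ is simple,
and $\sigma|_O\in S[B_0]$. Also $\sigma$ satisfies each of
$C_{u+1},\ldots,C_{u+b}$ whose variables lie in $O$. By (b), $B_0$ is safe.

Suppose that some $\xi\colon W\to[q]$ does not extend to a solution of
$F_u^W$. Take $\sigma_1,\ldots,\sigma_J$ from Lemma~\ref{le_repair}. We
define $B_j$ by considering each $C\in E_{d+1}$, with parent $x$. If
$\sigma_j(x)=\sigma(x)$, use the same ban for $C$ as in $B_0$, if there is
one. If $\sigma_j(x)\ne\sigma(x)$ and some forbidden $\phi$ has
$\phi(x)=\sigma_j(x)$, use the ban $(y,\phi(y))$ for any one child $y$.
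Otherwise use no ban.

An element of $S[B_j]$, together with $\sigma_j$, would satisfy $F^{\rm out}$
and $E_1,\ldots,E_{d+1}$, and would extend $\xi$. Hence $S[B_j]=\emptyset$.
Moreover, $B_j$ and $B_0$ differ only on children of constraints of $E_{d+1}$
whose parent is changed by $\sigma_j$. By Lemma~\ref{le_repair}, these sets
of children are disjoint for distinct $j$. So $B_0,\ldots,B_J$ is a fan on
$V_{d+1}$, contrary to (a). Therefore $W$ is free in $F_u$.

Summing over $u$ and $W$, and using \eqref{eq_params}, the conclusion of the
theorem fails with probability at most
$$
(an+1)(n+1)^w\bigl(3^{-J}+e^{-D}\bigr)\le e^{-s}.
$$
This completes the proof.\qed

\section{Proof of Theorem~\ref{th_free}}\label{se_free}

Let $T$ be the least $u\le an$ for which $F_u$ contains a large tangle, with
$T=an$ if there is no such $u$. Since $T\ge\min(T_0,an)$, we have
$\EE[T]\ge\tau_n-1$ by \eqref{eq_cap}. For $1\le t\le an$, define $T^{(t)}$
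in the same way from the formulas $\{C_i:i\le u,\ i\ne t\}$. Then
$T^{(t)}\ge T$, and $T^{(t)}$ does not depend on $C_t$.

Let ${\rm Good}$ be the event that the conclusions of
Theorems~\ref{th_closure} and~\ref{th_dichotomy} both hold. It fails with
probability at most $4e^{-s}$. Let $W_0$ be the set of variables of the small
tangles of $F_{an}$.

\begin{lemma}\label{le_delay}
On the event ${\rm Good}$, we have $T^{(t)}\le T+b$ for all $t$.
\end{lemma}

\begin{proof}
Put $u=T$. We may assume that $u+b<an$, so that $F_u$ contains a large
tangle. By Theorem~\ref{th_closure}, some $W\supset W_0\cup V(C_t)$ is closed
in $F_u$. Since $\#W\le w$, \eqref{eq_free} shows that $W$ is not free in
$F_u$. By Theorem~\ref{th_dichotomy}, $F_{u+b}^W$ is unsatisfiable, so it
contains a tangle. This tangle is not small, because $W_0\subset W$. It does
not contain $C_t$, because $V(C_t)\subset W$. Hence $T^{(t)}\le u+b$.
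\end{proof}

\begin{lemma}\label{le_tail}
Let $z=n^{1/2+\epsilon}$. Then
$$
\Prob\bigl[T\le\EE[T]-z/4\bigr]\le4(an)^2e^{-s}+\exp(-\Omega(n^\epsilon)).
$$
\end{lemma}

\begin{proof}
Let $\EE_t$ denote expectation conditional on $C_1,\ldots,C_t$, and put
$\Delta_t=\EE_t[T^{(t)}-T]\ge0$. Since $\EE_t[T^{(t)}]=\EE_{t-1}[T^{(t)}]$,
\begin{equation}\label{eq_doob}
T-\EE[T]=\sum_{t=1}^{an}\bigl(\EE_t[T]-\EE_{t-1}[T]\bigr)
=\sum_{t=1}^{an}\bigl(\EE_{t-1}[\Delta_t]-\Delta_t\bigr).
\end{equation}
By Lemma~\ref{le_delay}, $\Delta_t\le b+an\,\EE_t[1-\II_{\rm Good}]$, where
$\II_{\rm Good}$ is the indicator function of ${\rm Good}$. So Markov's
inequality gives $\Prob[\Delta_t>b+1]\le4an\,e^{-s}$.

Put $\Delta_t'=\min(\Delta_t,b+1)$. Except with probability
$4(an)^2e^{-s}$, we have $\Delta'_t=\Delta_t$ for all $t$. In that case
\eqref{eq_doob} is at least $\sum_t(\EE_{t-1}[\Delta_t']-\Delta_t')$. This is
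a sum of $an$ martingale differences, each bounded by $b+1$ in absolute
value. By Azuma's inequality, it is at most $-z/4$ with probability at most
$$
\exp\Bigl(-\frac{z^2}{32\,an\,(b+1)^2}\Bigr)=\exp(-\Omega(n^\epsilon)).
$$
Adding the two probabilities proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_free}]
First consider $F_m$ for an integer $m\le\tau_n-z/2$. Then
$m+b\le\EE[T]-z/4$. By Lemma~\ref{le_tail}, with probability at least
$1-\frac12\exp(-n^\gamma)$ the event ${\rm Good}$ holds and $T>m+b$. Assume
that this is so.

Given at most $n^\gamma$ variables, use Theorem~\ref{th_closure} to find a
set $W$, closed in $F_m$, that contains them and $W_0$. The formula
$F_{m+b}^W$ has no large tangle since $T>m+b$, and no small tangle since
$W_0\subset W$. It is therefore satisfiable. By Theorem~\ref{th_dichotomy},
$W$ is free in $F_m$, and $\#W\le w\le n^\epsilon$.

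Now $F(n,\alpha)$ has the same law as $F_m$, where $m$ is an independent
Poisson variable of mean $-N\log(1-\alpha n/N)=\alpha n+O(1)$. Since
$\alpha n\le\tau_n-z$, Chernoff's bound gives
$$
\Prob[m>\tau_n-z/2]\le\exp(-\Omega(n^{2\epsilon}))\le\tfrac12\exp(-n^\gamma).
$$
This proves the first assertion. The second follows from \eqref{eq_free}.
\end{proof}

\begin{corollary}\label{co_high}
For each fixed integer $r\ge1$, uniformly over $\epsilon$-subcritical
$\alpha$, the probability that $F(n,\alpha)$ contains a tangle of order at
least $r$ is $O(n^{-r})$.
\end{corollary}

\begin{proof}
Decreasing $\epsilon$ weakens the hypothesis, so assume that
$\epsilon<1/(4k)$. By Theorem~\ref{th_free}, except with probability
$\exp(-n^\gamma)$, every tangle has at most $(\#\cR)n^{k\epsilon}\le\sqrt n$
constraints. Now apply Lemma~\ref{le_count}(2).
\end{proof}

\section{The Truncated Indicator Function}\label{se_indicator}

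We now transfer the M\"obius inversion of \cite[Section~8]{fk} to formulas.
Fix $r\ge1$. Let $\Psi$ be the class of tangles of order less than $r$, and
let $\II_\Psi(F)$ be $1$ if $F$ contains a member of $\Psi$, and $0$
otherwise. Define
$$
\mu(H)=\sum_{H'\subset H}(-1)^{\#H-\#H'}\,\II_\Psi(H'),
\qquad\text{so that}\qquad
\II_\Psi(F)=\sum_{H\subset F}\mu(H).
$$
Clearly $|\mu(H)|\le2^{\#H}$ and $\mu(\emptyset)=0$. If some $C\in H$ lies in
no member of $\Psi$ contained in $H$, then the terms with and without $C$
cancel in pairs. So $\mu(H)=0$ unless $H$ is a nonempty union of members of
$\Psi$. We define the \emph{truncated indicator function} by
$$
I_r(F)=\sum_{H\subset F,\ \ord(H)<r}\mu(H).
$$

\begin{lemma}\label{le_truncate}
Uniformly for $0\le\alpha\le a$, the formula $F=F(n,\alpha)$ satisfies
$$
\EE\bigl[\,|\II_\Psi(F)-I_r(F)|\,\bigr]=O(n^{-r}).
$$
\end{lemma}

\begin{proof}
Let $U$ be the union of the members of $\Psi$ contained in $F$. If
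$\ord(U)<r$, then by Lemma~\ref{le_order} every $H\subset F$ with
$\mu(H)\neq0$ has order less than $r$. In this case $I_r(F)=\II_\Psi(F)$.

Suppose that $\ord(U)\ge r$. Let $H\subset F$ be a union of members of
$\Psi$, possibly empty, with $\ord(H)<r$. Add members of $\Psi$ contained in
$F$, one at a time, until the order is at least $r$. By Lemma~\ref{le_order},
the resulting formula $H'$ has fewer than $2qr$ constraints. Letting the
empty union account for the term $\II_\Psi(F)=1$, we get
$$
|\II_\Psi(F)-I_r(F)|\le\sum_{H'}\sum_{H\subset H'}2^{\#H}
\le\sum_{H'}3^{2qr},
$$
where $H'$ ranges over the subformulas of $F$ with fewer than $2qr$
constraints and order at least $r$. Their expected number is $O(n^{-r})$ by
Lemma~\ref{le_count}(1).
\end{proof}

\begin{lemma}\label{le_expand}
There are polynomials $c_i$ with rational coefficients, independent of $r$
and satisfying \eqref{eq_leading}, such that uniformly for $0\le\alpha\le a$,
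$$
\EE\bigl[I_r(F(n,\alpha))\bigr]
=\sum_{j_0\le i<r}c_i(\alpha)n^{-i}+O(n^{-r}).
$$
\end{lemma}

\begin{proof}
The expectation equals
$$
\sum_{[H]}\mu(H)\,\frac{(n)_{\#V(H)}}{\#\Aut(H)}
\Bigl(\frac{k!\,\alpha n}{(\#\cR)\,(n)_k}\Bigr)^{\#H},
$$
summed over the finitely many classes of nonempty unions of tangles with
$\ord(H)<r$. The term of $[H]$ is $\alpha^{\#H}n^{-\ord(H)}$ times a
convergent power series in $1/n$ with rational coefficients. This gives the
expansion.

By Lemma~\ref{le_order}, every tangle inside such an $H$ belongs to $\Psi$.
So on subsets of $H$ the function $\II_\Psi$ is the indicator function of
unsatisfiability, and $\mu(H)$ does not depend on $r$. Only classes of order
at most $i$ contribute to $c_i$, which is therefore independent of $r>i$.

Finally, Lemma~\ref{le_order} shows that a union of two or more distinct
tangles has order greater than $j_0$. A single tangle of order less than $r$
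has $\mu=1$. This gives \eqref{eq_leading}.
\end{proof}

\section{Conclusion of the Proofs of the Main Theorems}\label{se_finish}

\begin{proof}[Proof of Theorem~\ref{th_expansion}]
A formula is unsatisfiable exactly when it contains a tangle. By
Corollary~\ref{co_high}, the probability of this is
$\EE[\II_\Psi(F(n,\alpha))]+O(n^{-r})$. Now apply Lemmas~\ref{le_truncate}
and~\ref{le_expand}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_structure}]
Let $X_1$ be the number of tangles of order $j$ in $F(n,\alpha)$. Since
$\alpha\ge\alpha_0$, we have $\EE[X_1]=\Omega(n^{-j})$. Let $X_2$ be the
number of ordered pairs of distinct tangles in which the first has order $j$
and the second has order at most $j$. The union of such a pair has bounded
size and strictly contains the first tangle, so its order is at least $j+1$
by Lemma~\ref{le_order}. Each union arises from boundedly many pairs. Hence
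$\EE[X_2]=O(n^{-j-1})$ by Lemma~\ref{le_count}(1).

Let $A$ be the event that there is exactly one tangle, and that it has order
$j$. We have $X_1-X_2\le0$ unless $X_1=1$ and $X_2=0$. By
Corollary~\ref{co_high} with $r=j+1$,
$$
\Prob[A]\ge\EE[X_1]-\EE[X_2]-O(n^{-j-1})=\Omega(n^{-j}).
$$
The event on which we condition contains $A$. On the rest of it, either
$X_2\ge1$ or there is a tangle of order greater than $j$. This has
probability $O(n^{-j-1})$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co_explicit}]
By Theorem~\ref{th_expansion}, each probability is $1+O(1/n)$ times the
expected number of tangles of order $j_0$. It remains to identify these
tangles.

(1) Consider a $k$-SAT tangle with $h$ clauses and $v$ variables. Each clause
forbids a fraction $2^{-k}$ of all assignments, so $h\ge2^k$. Also $v\le h-1$
by Theorem~\ref{th_al}. The order is therefore at least $(k-2)2^k+1$, with
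equality only if $h=2^k$ and $v=h-1$. In that case each assignment violates
exactly one clause, so adding a new literal to any clause makes the formula
satisfiable. By Theorem~\ref{th_al}, the tangle is the formula of the complete
binary decision tree of depth $k$, with distinct variables at its $2^k-1$
internal nodes.

Conversely, every such formula is a tangle. It determines the labelling of
the tree: the root carries the only variable that occurs in every clause, and
the two subtrees are recovered in the same way. So the expected number of
these tangles is
$$
(n)_{2^k-1}\Bigl(\frac{k!\,\alpha n}{2^k(n)_k}\Bigr)^{2^k},
$$
which gives the stated formula.

(2) The graph $G(n,\lambda/n)$ is $F(n,\alpha)$ for the colouring template
with $k=2$ and $\alpha=\lambda(n-1)/(2n)$. By hypothesis this $\alpha$ is
$\epsilon$-subcritical. A tangle with $v$ vertices has minimum degree at
least $q$. So $v\ge q+1$, and its order is at least $(q-2)v/2$. Hence the
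only tangle of smallest order is the complete graph on $q+1$ vertices. The
expected number of copies of this graph is
$\binom n{q+1}(\lambda/n)^{q(q+1)/2}$, which gives the stated formula.
\end{proof}

\end{document}
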